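\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newcommand{\Rp}{\mathbb{R}_+^2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Distributed Detection over Finite-Alphabet Trees:\\ Subexponential Decay and Its Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study binary hypothesis testing over a $k$-ary tree with $n$ leaves, in which each sensor sends its parent one of $m$ letters. Kanoria and Montanari proved that the error probability decays subexponentially in $n$ when $m=2$, and for larger $m$ when all sensors use the same irreducible rule. They left the general case open. We settle it: for every $m$, the best error probability over \emph{all} rules is $\exp(-n^{1-\Theta(1/(m\log k))})$. For every $m\ge3$ and all large $k\equiv1 \pmod m$, we find the exact power of $n$, which is $\log_k(k-(k-1)/m)$. The proof separates the gain due to information flow from the loss due to quantization, and measures both by areas in the plane of the two error exponents. Further, when level $t$ uses $m_t$ letters, exponential decay is possible if and only if $\sum_t1/m_t<\infty$. Finally, with a fixed alphabet, the decay is subexponential on all trees of bounded degree, whatever their shape.
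\end{abstract}

\textbf{Keywords:} Distributed detection, tree networks, quantized communication, large deviations, information aggregation.

\section{Introduction}
\label{sec-intro}
Suppose that $n$ sensors collect independent data in order to decide between two hypotheses. A fusion center that sees all the data has error probability $P^e=e^{-\Theta(n)}$. This remains true if each sensor sends the center a single bit \cite{Tsitsiklis}, or if the bits are fused along a tree of bounded height \cite{TTW-height}. In these architectures, some node listens to a growing number of neighbors. We ask what remains when both the number of neighbors and the length of the messages are bounded.

Our main model is a $k$-ary tree of height $T$ with $n=k^T$ leaves. Each sensor sends its parent one of $m$ letters,
\[
\mathrm{message}_{\,i}=\mathrm{rule}_{\,i}\,(\,\mathrm{observation}_{\,i},\ \text{messages of the children of } i\,),
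\]
and the root decides. The rules are arbitrary and may differ from sensor to sensor. We answer three questions.
\begin{enumerate}
\item \emph{Exponential versus subexponential decay}: Can a large but fixed alphabet, with well chosen rules, give $P^e=e^{-\Omega(n)}$? It cannot. Every detector has $P^e\ge\exp(-Cn^{\rho})$ with $\rho=\rho(k,m)<1$. A bound of this form holds on every tree of bounded degree.
\item \emph{The best exponent}: What is the largest achievable $\rho$? We show that $1-\rho$ is of order $1/(m\log k)$ for all $k$ and $m$. For $m\ge3$ and all large $k\equiv1\pmod m$, we show that
\[
-\log P^e=\Theta(n^\rho),\qquad \rho=\log_k\Big(k-\frac{k-1}{m}\Big),
\]
for the best detector, and that a quantized consensus detector attains this order.
\item \emph{The communication needed for exponential decay}: How fast must the alphabet grow? A common alphabet needs $\Theta(\log n)$ letters. If level $t$ has $m_t$ letters, the condition is $\sum_t1/m_t<\infty$.
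\end{enumerate}

\mypar{Brief comment on the literature} The closest work is by Kanoria and Montanari \cite{KM}, who studied this model with observations at the leaves. For $m=2$ and arbitrary rules, they proved $-\log P^e=O(((k+1)/2)^T)$. For general $m$, they built a detector with $-\log P^e=\Omega((k-k/m)^T)$ for sufficiently accurate observations. Their converse for $m>2$ covers only \emph{node-oblivious} detectors, in which all relays use the same rule, and it requires an irreducibility condition on that rule. Even in that class, the gap $1-\rho$ that it guarantees can be exponentially small in $m$. We remove both restrictions and obtain the correct order $1/m$.

References \cite{Zhang-binary,Zhang-hier} analyze relay trees with one-bit messages, and particular schemes with larger alphabets. Tay, Tsitsiklis, and Win \cite{TTW-tandem} proved subexponential decay for tandems. Coarse messages also limit the rate of learning in repeated interactions \cite{HST,Brandl}, but there the network is fixed and each link is used indefinitely. To our knowledge, exponential decay on regular trees had not been excluded for any $m\ge3$.

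Jakoveti\'c, Moura, and Xavier \cite{JMX} met the same alternative between exponential and stretched exponential decay for detection over links with additive noise. They bound separately the benefit of information flow and the harm of link noise, and reduce the analysis to scalar recursions. They then balance the two effects through the weight given to neighbors, accepting a biased decision variable. Our analysis has a similar structure, with quantization as the link noise and the level of the tree as time.

Their measure of performance, a ratio of the first two moments, does not control arbitrary quantizers. We use two areas, $\Phi$ and $\Psi$. For $m=2$, both reduce to the geometric mean of the two error exponents, up to a factor, and the product of these exponents is the quantity tracked in \cite{KM}. We also use the Brunn--Minkowski inequality for complements of convex sets \cite{KT}, whose planar case we reprove, and a condition modeled on Schneider's measure of nonconvexity \cite{Schneider}. The new steps are Lemmas \ref{lem-noise}, \ref{lem-flow}, and \ref{lem-stab}.

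\mypar{Paper organization} Section \ref{sec-model} defines the network and the detectors. Section \ref{sec-prelim} lists the assumptions and introduces the two areas. Section \ref{sec-results} states the results for regular trees, and Section \ref{sec-proof} proves the first of them. Section \ref{sec-ext} treats irregular trees, and Section \ref{sec-concl} concludes. The other two proofs are in the Appendices.

\mypar{Notation} Logarithms are natural unless a base is shown, and $x_+=\max\{x,0\}$. We write $\PP_l$ and $\EE_l$ for probability and expectation under $H_l$. For subsets of $\Rp=[0,\infty)^2$, the set $S+S'$ is the Minkowski sum, $cS$ is a dilate, $S\up=S+\Rp$, and $\widehat S=\mathrm{conv}(S)+\Rp$. For continuous piecewise linear functions on $[0,1]$ that vanish at both ends, $\ip{f}{g}=\int_0^1f'g'$ and $\|f\|^2=\ip{f}{f}$. Constants $c,C>0$ may change from line to line.

\section{Binary Hypothesis Testing over a Tree}
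\label{sec-model}
This section defines the class of all detectors, and then the one detector that we use for achievability.

\subsection{Network}
The sensors form a finite rooted tree, with links directed toward the root. The set of children of sensor $i$ is $O_i$. Until Section \ref{sec-ext}, the tree is the complete $k$-ary tree of height $T\ge1$, with $k\ge2$ and $n=k^T$ leaves. The leaves are at level $0$ and the root is at level $T$.

\subsection{General detectors}
The hypotheses $H_0$ and $H_1$ are equally likely. Any other fixed prior changes $-\log P^e$ by a bounded amount. Sensor $i$ observes $y_i$ and sends its parent a measurable function of $y_i$ and of the messages from $O_i$. At level $t<T$, this function takes at most $m_t\ge2$ values. Unless stated otherwise, $m_t=m$ for all $t$. The root outputs a decision $Z\in\{0,1\}$. We set
\[
P^e=\tfrac12\PP_0(Z=1)+\tfrac12\PP_1(Z=0),\qquad \cE=-\log\,\inf P^e,
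\]
where the infimum is over all choices of rules. Randomized rules give the same infimum, because their error probability is an average over deterministic rules.

\subsection{Quantized consensus detector}
In this detector, a sensor that uses $M$ letters holds a state in $\{0,\frac1{M-1},\dots,1\}$, which it sends to its parent. It computes the state from those of its children:
\begin{equation}
\label{eq-update}
x_i=\frac{\min\{\lfloor M\bar x_i\rfloor,\,M-1\}}{M-1},\qquad \bar x_i=\frac1k\sum_{j\in O_i}x_j .
\end{equation}
This is essentially the scheme of \cite{KM}. The numerator lies between $M\bar x_i-1$ and $M\bar x_i$. Hence
\begin{equation}
\label{eq-gain}
g\,x_i\le\sum_{j\in O_i}x_j,\qquad g\,(1-x_i)\le\sum_{j\in O_i}(1-x_j)
\end{equation}
holds with the \emph{gain} $g=k(1-1/M)$. In effect, each child receives the weight $1/g$, which exceeds the unbiased weight $1/k$. The bias pushes the state away from $1/2$ and offsets the rounding. The initialization is described in Section \ref{sec-lower}.

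\section{Modeling Assumptions and Preliminary Results}
\label{sec-prelim}
We now state the assumptions and translate the detection problem into plane geometry.

\subsection{Modeling assumptions}
\begin{assumption}[Independence]
\label{as-ind}
Under each hypothesis, the observations $y_i$ are independent.
\end{assumption}
\begin{assumption}[Finite divergences]
\label{as-kl}
For every $i$, both Kullback--Leibler divergences between the laws of $y_i$ under $H_0$ and $H_1$ are at most $D<\infty$.
\end{assumption}
\begin{assumption}[Informative leaves]
\label{as-inf}
Under $H_l$, every leaf observation has the same law $P_l$, and $P_0\ne P_1$.
\end{assumption}
Assumption \ref{as-inf} is used only for lower bounds on $\cE$. The observations of the other sensors may or may not be informative. Assumption \ref{as-kl} covers Gaussian observations, and finite-valued observations with a common support. Some such condition is needed: if each leaf learned the hypothesis with certainty with a fixed probability, three letters would give exponential decay.

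\subsection{Profiles and their areas}
A \emph{profile} is a finite set $S\subset\Rp$ that meets both coordinate axes. A sum of profiles is a profile. A \emph{body} is a set $K=\widehat S$, where $S$ is a profile. Define
\[
\|K\|=\sqrt{2\,\mathrm{area}(\Rp\setminus K)},\qquad
h_K(\lambda)=\min_{(a,b)\in K}\big(\lambda a+(1-\lambda)b\big),\quad 0\le\lambda\le1 .
\]
By the standard properties of support functions, $K\mapsto h_K$ is a bijection from bodies onto the concave piecewise linear functions that vanish at $0$ and $1$. Moreover, $h_{K+K'}=h_K+h_{K'}$, and $K\subset K'$ if and only if $h_K\ge h_{K'}$.

Let $\Delta(w,z)$ be the body generated by $(w,0)$ and $(0,z)$, so that $\|\Delta(w,z)\|=\sqrt{wz}$. Note that
\begin{equation}
\label{eq-tri}
(a,b)\in\Delta(2w,2z)\quad\Longrightarrow\quad a\ge w\ \text{ or }\ b\ge z .
\end{equation}

\begin{fact}
\label{fact-area}
Suppose that the boundary of $K$ between the two axes consists of segments of widths $w_j$ and heights $z_j$, listed from left to right. Then $K=\sum_j\Delta(w_j,z_j)$ and
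\begin{equation}
\label{eq-area}
\|K\|^2=\sum_jw_jz_j+2\sum_{j<l}w_jz_l=\|h_K\|^2 .
\end{equation}
Consequently, $\|K+K'\|\le\|K\|+\|K'\|$ for all bodies $K,K'$.
\end{fact}
\begin{proof}
A Minkowski sum concatenates edges in order of slope, which gives the decomposition. The area under segment $j$ is $w_j(z_j/2+\sum_{l>j}z_l)$, which gives the first equality.

The support function of $\Delta(w_j,z_j)$ is $h_j(\lambda)=\min\{\lambda w_j,(1-\lambda)z_j\}$. Its slope drops by $w_j+z_j$ at $\lambda=z_j/(w_j+z_j)$. Integration by parts gives $\ip{h_j}{h_l}=\min\{z_jw_l,w_jz_l\}$. For $j\le l$ this equals $w_jz_l$, because segment $j$ is at least as steep as segment $l$. This gives the second equality.
\end{proof}

\begin{definition}
For a profile $S$, let
\[
\Phi(S)=\|\widehat S\|,\qquad \Psi(S)=\inf\{\|K\|:\ K\text{ is a body and }K\subset S\up\}.
\]
\end{definition}
Thus $\Phi$ and $\Psi$ approximate the staircase set $S\up$ by convex sets, from outside and from inside. Both are homogeneous under dilation, and $\Psi$ does not increase when $S\up$ grows. Fact \ref{fact-area} gives
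\begin{equation}
\label{eq-subadd}
\Psi(S+S')\le\Psi(S)+\Psi(S').
\end{equation}
For every $\psi>\Psi(S)$, some body $K\subset S\up$ has $\|K\|=\psi$. Indeed, $cK\subset K$ for $c\ge1$, and the only body of norm zero is $\Rp$, which contains all bodies.

\subsection{The profile of a message}
Let $B$ be a set of sensors. A \emph{statistic of $B$ with $M$ letters} is a function $Z$ of the observations in $B$, with values in a given set of $M\ge2$ elements. By Assumption \ref{as-kl}, the same values have positive probability under both hypotheses. To each such value $z$ we assign the point
\[
\Big(\big[-\log(4M\,\PP_0(Z=z))\big]_+,\ \big[-\log(4M\,\PP_1(Z=z))\big]_+\Big).
\]
These points form a set $S(Z)$ of at most $M$ elements. It is a profile, because under each hypothesis some value has probability at least $1/M$.

\begin{lemma}
\label{lem-msg}
Let Assumptions \ref{as-ind} and \ref{as-kl} hold. Let $Z$ be a statistic of $B$ with $M$ letters, and let $L=2(|B|D+1)$.
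\begin{enumerate}
\item The points $(0,L)$ and $(L,0)$ lie in $S(Z)\up$, and $\Psi(S(Z))\le2L$.
\item Let $Z_1,\dots,Z_r$ be statistics of disjoint subsets of $B$, with $M_1,\dots,M_r$ letters. Suppose that $Z$ is a function of them and of the observations of $r'$ other sensors in $B$. Then, with $\omega=r'D+\sum_j\log(4M_j)$,
\[
\Psi(S(Z))\le\Psi\big(S(Z_1)+\dots+S(Z_r)\big)+4\sqrt{\omega L}.
\]
\item If $Z$ is a decision, then $-\log P^e\le\Psi(S(Z))+\log(8M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Let $\Lambda$ be the log-likelihood ratio of $Z$, for $H_0$ against $H_1$. Data processing gives $\EE_0\Lambda\le|B|D$. Also $\EE_0(-\Lambda)_+\le\EE_0e^{-\Lambda}=1$. Markov's inequality for $\Lambda_+$ then gives $\PP_0(\Lambda>L)\le1/2$. The values with $\PP_0(Z=z)<1/(4M)$ have total $\PP_0$-probability at most $1/4$. So some value has $\PP_0(Z=z)\ge1/(4M)$ and $\Lambda\le L$. Its point is $(0,b)$ with $b\le L$. The argument for $(L,0)$ is symmetric. By \eqref{eq-tri}, $\Delta(2L,2L)\subset S(Z)\up$.

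2) Fix values $z_1,\dots,z_r$, with points $(a_j,b_j)$. Given these values, $Z$ is a function of the $r'$ other observations. We use the Bretagnolle--Huber inequality \cite{BH}, which states that $\int\min\{dP,dQ\}\ge\frac12e^{-\mathrm{KL}(P\|Q)}$. It shows that some value $z$ has conditional probability at least $e^{-r'D}/(2M)$ under both hypotheses. Since $\PP_0(Z_j=z_j)\ge e^{-a_j}/(4M_j)$, we get
\[
4M\,\PP_0(Z=z)\ge\exp\Big(-\omega-\sum_ja_j\Big),
\]
and likewise under $H_1$ with the $b_j$. Hence $(\omega,\omega)+\sum_jS(Z_j)\subset S(Z)\up$.

Let $K\subset(\sum_jS(Z_j))\up$ be a body, and put $K'=K+\Delta(2\omega,2L)+\Delta(2L,2\omega)$. By \eqref{eq-tri}, each point of $K'$ either has a coordinate at least $L$ or lies in $K+(\omega,\omega)$. Thus $K'\subset S(Z)\up$. Fact \ref{fact-area} gives $\|K'\|\le\|K\|+4\sqrt{\omega L}$.

3) Let $x=-\log(8MP^e)$, and assume $x>0$. Each conditional error probability is at most $2P^e$, so each point of $S(Z)$ has a coordinate at least $x$. The square $[0,x)^2$ therefore misses $S(Z)\up$, and $\Psi(S(Z))\ge x$.
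\end{proof}

\section{Detection over Regular Trees: Performance Analysis}
\label{sec-results}
Subsection \ref{sub-main} bounds the error for all $k$ and $m$. Subsection \ref{sub-exact} gives the exact exponent, and Subsection \ref{sub-grow} considers alphabets that vary with the level. Assumptions \ref{as-ind}--\ref{as-inf} hold throughout.

\subsection{Subexponential decay of the error probability}
\label{sub-main}
\begin{theorem}
\label{thm-main}
There are constants $c,C>0$, depending only on $k$, $D$, $P_0$, and $P_1$, such that the following holds for all $m\ge2$ and $T\ge1$.
\begin{enumerate}
\item For every $k\ge2$,
\begin{equation}
\label{eq-main}
c\,n\,e^{-T/(m-1)}\ \le\ c\Big(k-\frac km\Big)^T\ \le\ \cE\ \le\ C\,n\,e^{-T/(8m)} .
\end{equation}
\item For every $k\ge4$,
\begin{equation}
\label{eq-k3}
\cE\le C\Big(k-\frac{k-3}{m}\Big)^T .
\end{equation}
\end{enumerate}
\end{theorem}
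The proof is in Section \ref{sec-proof}. We make three remarks.

\textbf{1. No fixed alphabet gives exponential decay.} Since $T=\log n/\log k$, the bounds \eqref{eq-main} read
\[
c\,n^{1-\frac1{(m-1)\log k}}\le\cE\le C\,n^{1-\frac1{8m\log k}} .
\]
This settles the case left open in \cite{KM} and determines the order of $1-\rho$.

\textbf{2. Information flow versus quantization.} Each level multiplies $\cE$ by $k$ through fusion and loses a fraction of it through quantization. For $k\ge4$, this fraction lies between $(1-3/k)/m$ and $1/m$. So, for large $k$ and uniformly in $m$, no rules lose appreciably less than \eqref{eq-update}.

\textbf{3. Bits per link.} The constants do not depend on $m$, so we may let $m$ grow with $n$. Then $\cE=\Omega(n)$ if and only if $m=\Omega(\log n)$. Exponential decay requires $\log_2\log n-O(1)$ bits per link, and this many suffice.

\subsection{Optimality of the consensus weight}
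\label{sub-exact}
When $m$ divides $k-1$, the possible sums of the children's states split evenly among the $m$ letters. The gain in \eqref{eq-gain} then improves to $k-(k-1)/m$. For large $k$, no detector has a better exponent.

\begin{theorem}[Exact exponent]
\label{thm-exact}
Let $g^\star=k-(k-1)/m$. The constants below do not depend on $T$.
\begin{enumerate}
\item If $m$ divides $k-1$, then $\cE\ge c\,(g^\star)^T$, and the detector \eqref{eq-update} achieves this bound.
\item For every $m\ge3$, there is $k_0(m)$ such that $\cE\le C(g^\star)^T$ whenever $k\ge k_0(m)$.
\end{enumerate}
When both conditions hold, $\cE=\Theta(n^{\log_kg^\star})$.
\end{theorem}
\begin{proof}
See Appendix \ref{app-exact}.
\end{proof}
For $m=2$, the formula gives $g^\star=(k+1)/2$, the value proved in \cite{KM}. For $m=3$, it gives $g^\star=(2k+1)/3$.

\subsection{Alphabets that restore exponential decay}
\label{sub-grow}
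\begin{theorem}
\label{thm-grow}
Fix any sequence of alphabet sizes $m_0,m_1,\dots\ge2$, and let $T\to\infty$. If $\sum_t1/m_t<\infty$, then $\liminf\cE/n>0$. If $\sum_t1/m_t=\infty$, then $\cE/n\to0$.
\end{theorem}
\begin{proof}
See Appendix \ref{app-grow}.
\end{proof}
For $m_t\asymp t^\tau$, the decay is therefore exponential exactly when $\tau>1$. Most links are near the leaves, so such a sequence uses a bounded number of bits per link on average.

\section{Proof of Theorem \ref{thm-main}}
\label{sec-proof}
Subsection \ref{sec-two} bounds the two effects separately. Subsection \ref{sec-upper} combines them in a scalar recursion, and Subsection \ref{sec-lower} analyzes the detector \eqref{eq-update}.

\subsection{Quantization loss and information flow}
\label{sec-two}
The first lemma says that a staircase with few corners cannot be close to convex.

\begin{lemma}[Quantization loss]
\label{lem-noise}
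If a profile $S$ has at most $m$ points, then $\Phi(S)\le(1-1/m)\Psi(S)$.
\end{lemma}
\begin{proof}
We may assume that $(0,0)\notin S$. List the coordinatewise minimal points of $S$ as $(a_j,b_j)$, $j=1,\dots,\nu$, where $\nu\le m$,
\[
0=a_1<\dots<a_\nu,\qquad b_1>\dots>b_\nu=0 .
\]
Let $A=2\,\mathrm{area}(\Rp\setminus S\up)$. We compare $A$ with $\Psi^2$ and then with $\Phi^2$.

\emph{Step 1.} Let $K\subset S\up$ be a body. It is the epigraph of a convex nonincreasing function $\varphi$ on $[0,\infty)$. Put $a_{\nu+1}=\infty$ and $\varphi(\infty)=0$. We have $\varphi\ge b_j$ on $[a_j,a_{j+1})$, so $\varphi(a_{j+1})\ge b_j$ by continuity.

Let $K_j$ be the epigraph of $a\mapsto(\varphi(a_j+a)-\varphi(a_{j+1}))_+$. The edges of the body $K_j$ are the pieces of the edges of $K$ over $[a_j,a_{j+1}]$. Hence $K=\sum_jK_j$. Also,
\[
\sum_j\|K_j\|^2\le2\sum_j\int_{a_j}^{a_{j+1}}(\varphi-b_j)=\|K\|^2-A .
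\]
By Fact \ref{fact-area} and the Cauchy--Schwarz inequality, $\|K\|^2\le m\sum_j\|K_j\|^2$. Taking the infimum over $K$ gives
\begin{equation}
\label{eq-step1}
A\le(1-1/m)\,\Psi(S)^2 .
\end{equation}

\emph{Step 2.} Consider a bounded edge of $\widehat S$, of width $w$ and height $z$. Its endpoints are among the $(a_j,b_j)$. Rescale its bounding box to the unit square, and use coordinates $(x,\eta)$ in which a point is $(x+\eta,\,1-x+\eta)$. The edge is $\{\eta=0,\ 0\le x\le1\}$. The staircase above it is the graph of a function $\eta(x)\ge0$ with slopes $\pm1$. The original area element is $2wz\,dx\,d\eta$.

Let two consecutive minimal points have coordinates $(x,\eta)$ and $(x+p,\eta')$. Then $|\eta-\eta'|\le p$, and between them the graph first rises and then falls. Its integral there is $p(\eta+\eta')/2+(p^2-(\eta-\eta')^2)/4$. This step therefore contributes
\[
wz\big(p^2+2p(\eta+\eta')-(\eta-\eta')^2\big)\ \ge\ wz\big(p^2+p(\eta+\eta')\big)
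\]
to $A-\Phi(S)^2$.

For the step from point $j$ to point $j+1$, set $\ell_j=p\sqrt{wz}$, $\xi_j=\eta\sqrt{wz}$, and $\xi_{j+1}=\eta'\sqrt{wz}$. These definitions agree across edges, because $\xi_j=0$ at the vertices of $\widehat S$. Summing over all steps,
\begin{equation}
\label{eq-step2}
A-\Phi(S)^2\ge\sum_{j=1}^{\nu-1}\big(\ell_j^2+\ell_j(\xi_j+\xi_{j+1})\big).
\end{equation}
The sum $U=\sum_j\ell_j$ equals the sum of $\sqrt{wz}$ over the edges, so $U\ge\Phi(S)$ by Fact \ref{fact-area}. The right side of \eqref{eq-step2} is thus at least $\Phi(S)^2/(m-1)$. This gives $\Phi(S)^2\le(1-1/m)A$, and \eqref{eq-step1} completes the proof.
\end{proof}

The bound \eqref{eq-subadd} shows no loss under fusion. The next lemma improves it: once the running bound is large enough, a further summand costs only its $\Phi$. Call a profile $V$ \emph{$\epsilon$-dense}, for $0<\epsilon\le1$, if
\[
(1+\epsilon)\widehat V\subset V+\epsilon\widehat V .
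\]
Every profile is $1$-dense. To see this, let $p$ lie on a bounded edge of $\widehat V$, and let $v\in V$ be the nearer endpoint. Then $2p-v$ lies on the same edge, so $2p\in V+\widehat V$. Every point of $\widehat V$ dominates such a $p$, except in the trivial case $\widehat V=\Rp$.

\begin{lemma}[Information flow]
\label{lem-flow}
Let $S$ be a profile and $V$ an $\epsilon$-dense profile. If $\psi\ge\Psi(S)$ and $\psi\ge\epsilon(2+\epsilon)\Phi(V)$, then
\[
\Psi(S+V)\le\psi+\Phi(V).
\]
\end{lemma}
\begin{proof}
Write $\Phi=\Phi(V)$. If $\Phi=0$, then $(0,0)\in V$ and the claim is clear. So let $\Phi>0$. By taking a limit, we may assume $\psi>\Psi(S)$. Choose a body $K\subset S\up$ with $\|K\|=\psi$, and put $f=h_K$ and $h=h_{\widehat V}$.

The least concave majorant of $f-\epsilon h$ is piecewise linear and vanishes at $0$ and $1$. It is therefore $h_R$ for some body $R$. Let
\[
d=h_R-f+\epsilon h\ \ge0 .
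\]
Since $d\ge0$, we have $R+\epsilon\widehat V\subset K$. Hence
\[
R+(1+\epsilon)\widehat V\subset R+\epsilon\widehat V+V\subset K+V\subset(S+V)\up .
\]
The body on the left has support function $h_R+(1+\epsilon)h=f+h+d$. It suffices to show that $\|f+h+d\|\le\psi+\Phi$.

The function $d$ vanishes at $0$, at $1$, and at every kink of $h_R$. Integration by parts gives $\ip{d}{h_R}=0$. Therefore
\begin{equation}
\label{eq-expand}
\|f+h+d\|^2=\|f+h\|^2+2(1+\epsilon)\ip{d}{h}-\|d\|^2,
\end{equation}
and $\ip{d}{f}=\epsilon\ip{d}{h}-\|d\|^2$. Put $\tau=\Phi/\psi$ and $u=h-\tau f$. Then
\begin{equation}
\label{eq-deficit}
(\psi+\Phi)^2-\|f+h\|^2=\frac{\|u\|^2}{\tau},\qquad
\ip{d}{u}=(1-\epsilon\tau)\ip{d}{h}+\tau\|d\|^2 .
\end{equation}
By hypothesis $\epsilon(2+\epsilon)\tau\le1$, so $\epsilon\tau<1$. We eliminate $\ip{d}{h}$ by the second identity in \eqref{eq-deficit} and maximize over $d$:
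\[
2(1+\epsilon)\ip{d}{h}-\|d\|^2
=\frac{2(1+\epsilon)\ip{d}{u}-(1+(2+\epsilon)\tau)\|d\|^2}{1-\epsilon\tau}
\le\frac{(1+\epsilon)^2\|u\|^2}{(1-\epsilon\tau)(1+(2+\epsilon)\tau)} .
\]
The last expression is at most $\|u\|^2/\tau$, because
\[
(1-\epsilon\tau)(1+(2+\epsilon)\tau)-(1+\epsilon)^2\tau=(1+\tau)\big(1-\epsilon(2+\epsilon)\tau\big)\ge0 .
\]
Now \eqref{eq-expand} and the first identity in \eqref{eq-deficit} give the claim.
\end{proof}

We combine the two lemmas as follows. Let $S_1,\dots,S_r$ be profiles with at most $m$ points each, and let $\Psi(S_j)\le\psi_j\le\bar\psi$. Suppose that $\psi_1+\dots+\psi_q\ge3\bar\psi$. Apply \eqref{eq-subadd} to the first $q$ profiles, and add the others one at a time by Lemma \ref{lem-flow} with $\epsilon=1$. With Lemma \ref{lem-noise}, this gives
\begin{equation}
\label{eq-fusion}
\Psi(S_1+\dots+S_r)\le\sum_{j\le q}\psi_j+\sum_{j>q}\Phi(S_j)\le\sum_{j\le q}\psi_j+\Big(1-\frac1m\Big)\sum_{j>q}\psi_j .
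\end{equation}

\subsection{Upper bounds on $\cE$}
\label{sec-upper}
We first allow the alphabet to depend on the level. Let $Y_t$ be the supremum of $k^{-t}\Psi(S(Z))$ over all finite-valued statistics $Z$ that a sensor at level $t$ can compute. The supremum is also over all rules below that level, and all laws that satisfy Assumptions \ref{as-ind} and \ref{as-kl}. A subtree of height $t$ has at most $2k^t$ sensors. Parts 1 and 3 of Lemma \ref{lem-msg} give
\begin{equation}
\label{eq-Y}
Y_t\le8D+4,\qquad \cE\le k^TY_T+\log16 .
\end{equation}

A statistic at level $t+s$ is a function of $k^s$ messages from level $t$, and of at most $k^s$ other observations. Apply part 2 of Lemma \ref{lem-msg}, with $\omega\le k^s(D+\log(4m_t))$ and $L\le(4D+2)k^{t+s}$. Bound the sum of the profiles by \eqref{eq-fusion} with $\psi_j=k^tY_t$ and $q=3$, or by \eqref{eq-subadd} if $k^s=2$. For all $s\ge1$, we obtain
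\begin{equation}
\label{eq-rec}
Y_{t+s}\le\Big(1-\frac{(1-3k^{-s})_+}{m_t}\Big)Y_t+C\sqrt{\frac{\log(4m_t)}{k^t}},
\end{equation}
where $C$ depends only on $D$.

Now let $m_t=m$. Take $s\in\{1,2\}$ with $k^s\ge4$, and define $\gamma>0$ by $\gamma^s=1-(1-3k^{-s})/m$. Then
\[
\gamma^s\ge\frac12+\frac3{2k^s}\ge\sqrt3\,k^{-s/2}.
\]
Let $t_0$ be the least $t\ge0$ such that $k^t\ge\log(4m)$ and $t\equiv T\pmod s$. We have $t_0\le2+\log_2\log(4m)$ and $\gamma\ge1-1/m$. So $\gamma^{-t_0}\le e^{t_0/(m-1)}$ is bounded by an absolute constant.

If $T\le t_0$, then \eqref{eq-Y} already gives $Y_T\le C\gamma^T$. Otherwise, we iterate \eqref{eq-rec} from $t_0$:
\begin{equation}
\label{eq-solve}
Y_T\le\gamma^{T-t_0}\Big(Y_{t_0}+C\gamma^{-s}\sum_{j\ge0}(\gamma^sk^{s/2})^{-j}\Big)\le C\gamma^T .
\end{equation}
Since $k\gamma\ge1$, it follows that $\cE\le C(k\gamma)^T$. The choice $s=1$ gives \eqref{eq-k3}. For $s=2$, we have $\gamma^2\le1-1/(4m)$, which gives the upper bound in \eqref{eq-main}.

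\subsection{Lower bound on $\cE$}
\label{sec-lower}
We initialize \eqref{eq-update} by the classical AND/OR amplification; see, e.g., \cite{Valiant}. Choose an event $F$ with $P_0(F)<P_1(F)$, and let $p^\star=(\sqrt5-1)/2$. Leaf $i$ sends the bit $1$ with probability
\[
p^\star+\tfrac13\Big(\mathbf 1_F(y_i)-\tfrac12\big(P_0(F)+P_1(F)\big)\Big).
\]
The mean of this bit is below $p^\star$ under $H_0$ and above $p^\star$ under $H_1$. The next levels compute, alternately, the AND and the OR of two children. Two levels change the mean $p$ by $p(1-p)(p^2+p-1)$. Along the even levels, the mean therefore tends to $0$ under $H_0$ and to $1$ under $H_1$.

At an even level $t_1$, we take these bits as the states. Level $t_1+j$ then applies \eqref{eq-update} with $M_j$ letters, and the root applies it with two letters.

\begin{lemma}
\label{lem-ach}
Suppose that \eqref{eq-gain} holds at level $t_1+j$ with gain $g_j\ge4/3$, and that $\sum_{j\ge1}M_j(3/4)^j\le\Gamma$. If $t_1$ exceeds a constant that depends only on $k,\Gamma,P_0,P_1$, then for all $T>t_1$,
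\[
-\log P^e\ge g_1g_2\cdots g_{T-t_1-1}.
\]
\end{lemma}
\begin{proof}
Let $G_j=g_1\cdots g_j$, $\theta_0=4+k\Gamma$, and $\theta_j=g_j\theta_{j-1}-kM_j$. Then
\[
\theta_j/G_j=\theta_0-k\sum_{l\le j}M_l/G_l\ge4 .
\]
We claim that each state $x$ at level $t_1+j<T$ satisfies
\[
\EE_0e^{\theta_jx}\le2,\qquad \EE_1e^{\theta_j(1-x)}\le2 .
\]
For $j=0$, this holds once the bits at level $t_1$ are wrong with probability at most $e^{-\theta_0}$.

Let $j\ge1$. A nonzero state is at least $1/M_j$, so $e^{\theta_jx}\le1+e^{-k}e^{\theta_{j-1}g_jx}$. By \eqref{eq-gain} and the independence of the children, $\EE_0e^{\theta_jx}\le1+e^{-k}2^k\le2$. The same argument applies to $1-x$ under $H_1$.

The root compares the average of its children's states with $1/2$. For $j=T-t_1-1$, convexity and Markov's inequality give $P^e\le2e^{-\theta_j/2}\le e^{-G_j}$.
\end{proof}

Take $M_j=\min\{m,(j+2)^2\}$ and $g_j=k(1-1/M_j)$. Then $\Gamma$ is an absolute constant, and $g_j\ge4/3$ unless $k=m=2$. Since $\prod_{j\ge1}(1-(j+2)^{-2})=2/3$, we have $G_j\ge\frac23(k-k/m)^j$. Lemma \ref{lem-ach} gives $\cE\ge c(k-k/m)^T$. In the remaining cases, $k=m=2$ or $T\le t_1$, this follows from $\cE\ge\log2$. Finally, $1-1/m\ge e^{-1/(m-1)}$. This proves Theorem \ref{thm-main}. \qed

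\section{Extension to Irregular Trees}
\label{sec-ext}
An irregular tree need not contain any sensor that fuses inputs of comparable size, so \eqref{eq-fusion} cannot be applied level by level. We apply it to a balanced decomposition of the tree, using the standard device of summarizing a piece by its input-output table.

\begin{theorem}
\label{thm-any}
Let Assumptions \ref{as-ind} and \ref{as-kl} hold. For all $k\ge1$ and $m\ge2$, there are $\rho=\rho(k,m)<1$ and $C=C(k,m,D)$ with the following property. On every tree with $N$ sensors and at most $k$ children per sensor, every detector with $m$ letters has $P^e\ge\exp(-CN^\rho)$.
\end{theorem}
\begin{proof}
A \emph{block} is a connected set $B$ of sensors that receives at most one message from outside $B$. Its \emph{table} $Z_B$ lists the message of its top sensor for each possible incoming message. If there is no incoming message, $Z_B$ is the outgoing message itself. We regard $Z_B$ as a statistic of $B$ with $M=m^m$ letters. The whole tree is a block, and its table is the decision.

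\emph{Decomposition.} Let $|B|=b>32$. Repeatedly mark a lowest sensor whose remaining subtree in $B$ has more than $b/16$ sensors, and discard that subtree. This marks at most $15$ sensors. Mark also the sensor that receives the outside message, if there is one. Let $W$ be the closure of the marked set under lowest common ancestors, so that $|W|\le32$.

The components $B_1,\dots,B_r$ of $B\setminus W$ have at most $b/16$ sensors each, and $r\le32k+1$. Each component receives messages only from $W$. It cannot receive two, since the lowest common ancestor of the two senders would then lie in the component. So each $B_j$ is a block. The table $Z_B$ is a function of the tables $Z_{B_j}$ and of the observations in $W$.

\emph{Induction.} Choose $\rho\in[3/4,1)$ such that $(32k+1)^{1-\rho}\le1+1/(4M)$. We prove that $\Psi(S(Z_B))\le C_1b^\rho$ for a suitable $C_1$. For $b\le32$, this follows from part 1 of Lemma \ref{lem-msg}.

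For $b>32$, put $\psi_j=C_1|B_j|^\rho$ and $\bar\psi=C_1b^\rho/8$. Then $\psi_j\le\bar\psi$, and concavity gives $\sum_j\psi_j\le(1+1/(4M))C_1b^\rho$. Apply \eqref{eq-fusion} with the least admissible $q$, for which $\sum_{j\le q}\psi_j\le4\bar\psi$. If no $q$ is admissible, use \eqref{eq-subadd}. In both cases,
\[
\Psi\Big(\sum_jS(Z_{B_j})\Big)\le\Big(1-\frac1M\Big)\sum_j\psi_j+\frac{4\bar\psi}{M}\le\Big(1-\frac1{4M}\Big)C_1b^\rho .
\]
Part 2 of Lemma \ref{lem-msg} adds at most $C_2\sqrt b$, where $C_2=C_2(k,m,D)$. The induction closes if $C_1\ge4MC_2$. Part 3 of Lemma \ref{lem-msg} finishes the proof.
\end{proof}

\section{Conclusion}
\label{sec-concl}
On trees of bounded degree, no fixed alphabet and no choice of rules give exponential decay of the error probability. On regular trees, each level loses a fraction of order $1/m$ of $-\log P^e$, and exponential decay returns exactly when these losses are summable. For large $k\equiv1\pmod m$, quantized consensus has the best exponent among all detectors. For the other pairs $(k,m)$ with $m\ge3$, we determine $1-\rho$ up to a constant factor but not exactly. We have not optimized the exponent in Theorem \ref{thm-any}.

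\appendices
\section{Proof of Theorem \ref{thm-exact}}
\label{app-exact}
\begin{proof}[Proof of part 1]
Here $g=g^\star$ is an integer, $g\ge2$, and $gm-1=k(m-1)$. Use $M_j=m$ at every level after the initialization. The integer $J=(m-1)\sum_{j\in O_i}x_j$ lies in $\{0,\dots,gm-1\}$. Write $J=gq+p$ with $0\le p<g$ and $0\le q<m$. Then
\[
m\bar x_i=\frac{mJ}{gm-1}=q+\frac{q+mp}{gm-1}.
\]
The last fraction is less than $1$ unless $J=gm-1$. In every case, \eqref{eq-update} gives $x_i=q/(m-1)$. The inequalities $gq\le J$ and $g(m-1-q)\le gm-1-J$ are exactly \eqref{eq-gain} with gain $g^\star$. Lemma \ref{lem-ach} gives the claim.
\end{proof}

For part 2, we must recover the loss on two of the three children that \eqref{eq-fusion} exempts. We show that a profile that nearly attains equality in Lemma \ref{lem-noise} can be replaced by a denser one, at a cost that is linear in its slack.

\begin{lemma}
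\label{lem-stab}
For every $m\ge3$, there are $\sigma_0,C_0>0$ with the following property. Let $S$ be a profile with at most $m$ points and $\Psi(S)\le1$. Suppose that its slack $\sigma=1-1/m-\Phi(S)$ is at most $\sigma_0$. Then, for some $\epsilon$, there is an $\epsilon$-dense profile $V\subset S\up$ with
\[
\Phi(V)\le1-1/m+C_0\sigma,\qquad \epsilon(2+\epsilon)\Phi(V)\le1 .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem-noise}, $\sigma\ge0$. We keep the notation of its proof, put $\ell_j=0$ for $\nu\le j\le m-1$, and write $\beta=1/m$ and $\Phi=\Phi(S)$. All implied constants depend only on $m$.

By \eqref{eq-step1}, $A-\Phi^2\le\beta(1-\beta)+2(1-\beta)\sigma$. Expanding the squares gives
\[
\sum_{j=1}^{m-1}\ell_j^2=\sum_{j=1}^{m-1}(\ell_j-\beta)^2+2\beta(U-\Phi)+\beta(1-\beta)-2\beta\sigma .
\]
So \eqref{eq-step2} yields
\[
\sum_{j=1}^{m-1}(\ell_j-\beta)^2+2\beta(U-\Phi)+\sum_{j=1}^{\nu-1}\ell_j(\xi_j+\xi_{j+1})\le2\sigma .
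\]
Every term on the left is nonnegative. If $\sigma_0\le\beta^2/8$, then $\ell_j\ge\beta/2$ for all $j$, and hence $\nu=m$. Moreover,
\[
\ell_j=\beta+O(\sqrt\sigma),\qquad U-\Phi\le m\sigma,\qquad \xi_j\le4m\sigma .
\]

Let $\kappa_j=\sqrt{w/z}$, where $w$ and $z$ belong to the edge under step $j$. By convexity, $\kappa_1\le\dots\le\kappa_{m-1}$. Step $j$ corresponds to a piece of that edge with width $\kappa_j\ell_j$ and height $\ell_j/\kappa_j$. By \eqref{eq-area},
\[
U^2-\Phi^2=2\sum_{j<l}\ell_j\ell_l\Big(1-\frac{\kappa_j}{\kappa_l}\Big)\ge\frac{\beta^2}{2}\Big(1-\frac{\kappa_1}{\kappa_{m-1}}\Big).
\]
For small $\sigma_0$, it follows that $\kappa_{m-1}/\kappa_1=1+O(\sigma)$.

The definitions of $\ell_j$ and $\xi_j$ give
\[
a_j\le\kappa_{m-1}\Big(\xi_j+\sum_{l<j}\ell_l\Big),\qquad b_j\le\kappa_1^{-1}\Big(\xi_j+\sum_{l\ge j}\ell_l\Big).
\]
Here $\xi_1=\xi_m=0$, and $\xi_j\le8m^2\sigma\min_l\ell_l$ for the other $j$. Put $\zeta=1+8m^2\sigma$. Then the points
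\[
\zeta\,\Big(\kappa_{m-1}\sum_{l<j}\ell_l,\ \ \kappa_1^{-1}\sum_{l\ge j}\ell_l\Big),\qquad j=1,\dots,m,
\]
form a profile $V\subset S\up$. They lie on one segment between the axes, and
\[
\Phi(V)=\zeta U\sqrt{\kappa_{m-1}/\kappa_1}=1-\beta+O(\sigma).
\]

Parametrize this segment affinely by $[0,1]$. The points of $V$ include $0$ and $1$, and their gaps are at most $\epsilon=\max_j\ell_j/U$. The intervals $[x,x+\epsilon]$, $x\in V$, thus cover $[0,1+\epsilon]$, which shows that $V$ is $\epsilon$-dense. Finally, $\epsilon=1/(m-1)+O(\sqrt\sigma)$, so
\[
\epsilon(2+\epsilon)\Phi(V)=\frac{2m-1}{m(m-1)}+O(\sqrt\sigma)\le\frac56+O(\sqrt\sigma).
\]
This is at most $1$ for small $\sigma_0$.
\end{proof}

\begin{proof}[Proof of part 2]
Take an integer $k_0\ge3+\max\{2C_0,\,2/(m\sigma_0)\}$, and let $k\ge k_0$. We claim that profiles $S_1,\dots,S_k$ with at most $m$ points each satisfy
\begin{equation}
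\label{eq-sharp}
\Psi(S_1+\dots+S_k)\le g^\star\max_j\Psi(S_j).
\end{equation}
If the maximum is $0$, this follows from \eqref{eq-subadd}. Otherwise, rescale so that it is $1$. Order the profiles so that their slacks satisfy $0\le\sigma_1\le\dots\le\sigma_k$.

If $\sigma_3>\sigma_0$, the first inequality in \eqref{eq-fusion}, with $q=3$, gives
\[
\Psi(S_1+\dots+S_k)\le3+(k-3)\Big(1-\frac1m-\sigma_0\Big)=g^\star+\frac2m-(k-3)\sigma_0\le g^\star .
\]
If $\sigma_3\le\sigma_0$, Lemma \ref{lem-stab} provides $V_2\subset S_2\up$ and $V_3\subset S_3\up$. Two applications of Lemma \ref{lem-flow} give
\[
\Psi(S_1+S_2+S_3)\le\Psi(S_1+V_2+V_3)\le1+2\Big(1-\frac1m+C_0\sigma_3\Big).
\]
The right side is at least $3(1-1/m)$, and hence at least $3\Phi(S_j)$ for every $j$. So we can add the other profiles by Lemma \ref{lem-flow} with $\epsilon=1$:
\[
\Psi(S_1+\dots+S_k)\le g^\star+\big(2C_0-(k-3)\big)\sigma_3\le g^\star .
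\]
This proves \eqref{eq-sharp}.

With \eqref{eq-sharp} in place of \eqref{eq-fusion}, the recursion \eqref{eq-rec} holds for $s=1$ with the factor $\gamma=g^\star/k$. Since $\gamma\ge1-1/m\ge2/3$ and $k\ge4$, we have $\gamma\sqrt k\ge4/3$. The computation \eqref{eq-solve} then gives $\cE\le C(g^\star)^T$.
\end{proof}

\section{Proof of Theorem \ref{thm-grow}}
\label{app-grow}
Suppose first that $\sum_t1/m_t<\infty$. Choose a large even $t_1$ such that $m_t\ge3$ for $t>t_1$. Apply Lemma \ref{lem-ach} with $M_j=\min\{m_{t_1+j},(j+2)^2\}$ and $g_j=k(1-1/M_j)\ge4/3$. Since $\sum_j1/M_j<\infty$, we have $g_1\cdots g_j\ge ck^j$. Hence $\liminf\cE/n>0$.

Suppose now that $\sum_t1/m_t=\infty$. The levels with $m_t>2^t$ contribute a finite amount to this sum. So there are levels $s_1<s_2<\cdots$, all of the same parity, with $m_{s_j}\le2^{s_j}$ and $\sum_j1/m_{s_j}=\infty$. Let $e_j$ be the last term of \eqref{eq-rec} at $t=s_j$. Then $\sum_je_j<\infty$. Since $s_{j+1}-s_j\ge2$, the recursion \eqref{eq-rec} gives
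\[
Y_{s_{j+1}}\le\Big(1-\frac1{4m_{s_j}}\Big)Y_{s_j}+e_j .
\]
The product of the contraction factors tends to $0$ from any starting index $l$. Hence $\limsup_jY_{s_j}\le\sum_{j\ge l}e_j$ for every $l$, and so $Y_{s_j}\to0$. By \eqref{eq-rec} again, $Y_T\le Y_{s_j}+e_j$ for all $T>s_j$. Thus $Y_T\to0$, and \eqref{eq-Y} gives $\cE/n\to0$. \qed

\begin{thebibliography}{99}
\bibitem{Tsitsiklis} J.~N. Tsitsiklis, ``Decentralized detection by a large number of sensors,'' \emph{Math. Control Signals Syst.}, vol.~1, 1988.
\bibitem{TTW-height} W.~P. Tay, J.~N. Tsitsiklis, and M.~Z. Win, ``Bayesian detection in bounded height tree networks,'' \emph{IEEE Trans. Signal Process.}, vol.~57, 2009.
\bibitem{KM} Y.~Kanoria and A.~Montanari, ``Subexponential convergence for information aggregation on regular trees,'' in \emph{Proc. 50th IEEE Conf. Decision and Control and European Control Conf.}, 2011.
\bibitem{Zhang-binary} Z.~Zhang, A.~Pezeshki, W.~Moran, S.~D. Howard, and E.~K.~P. Chong, ``Error probability bounds for balanced binary relay trees,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
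\bibitem{Zhang-hier} Z.~Zhang, E.~K.~P. Chong, A.~Pezeshki, W.~Moran, and S.~D. Howard, ``Learning in hierarchical social networks,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~7, 2013.
\bibitem{TTW-tandem} W.~P. Tay, J.~N. Tsitsiklis, and M.~Z. Win, ``On the subexponential decay of detection error probabilities in long tandems,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{HST} W.~Huang, P.~Strack, and O.~Tamuz, ``Learning in repeated interactions on networks,'' \emph{Econometrica}, vol.~92, pp.~1--27, 2024.
\bibitem{Brandl} F.~Brandl, ``The social learning barrier,'' arXiv:2504.12136, 2025.
\bibitem{JMX} D.~Jakoveti\'c, J.~M.~F. Moura, and J.~Xavier, ``Distributed detection over noisy networks: Large deviations analysis,'' arXiv:1108.1410, 2011.
\bibitem{KT} A.~Khovanskii and V.~Timorin, ``On the theory of coconvex bodies,'' \emph{Discrete Comput. Geom.}, vol.~52, 2014.
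\bibitem{Schneider} R.~Schneider, ``A measure of convexity for compact sets,'' \emph{Pacific J. Math.}, vol.~58, 1975.
\bibitem{BH} J.~Bretagnolle and C.~Huber, ``Estimation des densit\'es: risque minimax,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~47, 1979.
\bibitem{Valiant} L.~G. Valiant, ``Short monotone formulae for the majority function,'' \emph{J. Algorithms}, vol.~5, 1984.
\end{thebibliography}
\end{document}
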